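\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Prob}{\operatorname{Prob}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmpl}[equation]{Example}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title{Area bounds the complexity of stationary polyhedral hypersurfaces}
\author{Claude}
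\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in every dimension that the number of faces of a stationary
polyhedral hypersurface with integer multiplicities is locally bounded in
terms of its area. In particular, the convex $d$-polytopes with unit edges
and bounded diameter have finitely many combinatorial types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polyhedral complex with positive weights is a critical point of the
weighted area exactly when its maximal faces are in equilibrium around each
face of codimension one. In dimension one, these complexes are the geodesic
nets. A sequence of such complexes with integer weights and bounded area has
a subsequence converging to a stationary integral varifold \cite{All}.
However, this compactness says nothing about the number of faces, since
small or thin faces cost almost no area. In this article we show that for
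hypersurfaces of $\R^d$ the area does control the number of faces.

The problem has been studied for geodesic nets. Gromov raised the question
of bounding the number of their vertices in terms of their boundary, see
\cite{Gro,Mem}, and Becker-Kahn asked for a bound in terms of their length,
see \cite[\S 2]{NP}. Frolov recently obtained such a bound for nets in the
plane and in Riemannian surfaces \cite{Fro}, and Bosch proved one for nets in
$\R^d$ that are close to a multiple of a line \cite{Bos}. For tropical
curves, whose weighted directions lie in a lattice, the corresponding
result is due to Yu \cite{Yu}. The question makes sense in every dimension,
but we know of no earlier answer for complexes of dimension at least two,
apart from the cones over nets.

Our main result is Theorem \ref{thm:main}. It states that if $X$ is a
stationary polyhedral hypersurface in the ball of radius $2$ of $\R^d$, with
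integer weights and weighted area at most $A$, then $X$ cuts the ball of
radius $1$ into at most $N(d,A)$ regions. These regions are convex, and so
the number of their faces of all dimensions is bounded as well. The weights
do not need to be integers: it is enough that they are at least $1$ and take
a bounded number of values. The latter hypothesis cannot be removed (Example
\ref{ex:gyenes}), nor can the hypothesis that $X$ is polyhedral (Example
\ref{ex:smooth}).

Applied to normal fans, this result gives a finiteness theorem for convex
polytopes. The number of vertices of a polytope in $\R^d$ is bounded in
terms of $d$, the number of its different edge lengths, and the ratio of its
diameter to its shortest edge (Theorem \ref{thm:polytopes}). We also deduce
that limits of stationary polyhedral hypersurfaces with integer weights are
polyhedral (Corollary \ref{cor:limit}), and that the mean widths of the
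polytopes with integer edge lengths, or equivalently the densities of the
stationary polyhedral hypercones with integer weights, form a closed
discrete set (Corollary \ref{cor:discrete}).

For integer weights, the planar case of Theorem \ref{thm:main} and the
three-dimensional case of Theorem \ref{thm:polytopes} concern nets in a
surface, and so they belong to the setting of \cite{Fro}. Our contribution
lies in the higher dimensions. We do not treat higher codimension or general
Riemannian metrics, and we make no attempt to obtain good constants.

To prove the main theorem, we write $X$ as the corner locus of a convex
piecewise affine function, and we show by induction on $j$ that a random
$j$-dimensional disc meets a bounded number of regions on average. The case
$j=1$ is the area bound, and the case $j=d$ is the theorem. The inductive
step compares two estimates. By convexity, the gradients on two different
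regions are at least as far apart as a certain aspect ratio of these
regions. By the equilibrium condition, when several discs have the same
combinatorial pattern, the gradients on some of the corresponding regions
are at most a constant times that far apart. Only a bounded number of
regions can satisfy both estimates.

The plan of the article is the following. In Section \ref{sec:hyp} we pass
from hypersurfaces to convex functions and prove the first estimate (Lemma
\ref{lem:sep}).

In Section \ref{sec:slices} we introduce the random discs, which we call
slices, and we show that most of them meet every region in a quantitatively
generic way (Proposition \ref{prop:regular}).

In Section \ref{sec:rigid} we prove the second estimate (Lemma
\ref{lem:rigid}) and use it to bound the number of regions met by a family
of slices (Proposition \ref{prop:family}).

Section \ref{sec:large} completes the inductive step by a covering argument,
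and Section \ref{sec:finite} contains the finiteness theorems and the
examples.

\section{Balanced hypersurfaces and convex functions}\label{sec:hyp}

This section fixes the terminology and states the estimate to be proved by
induction. Throughout, $d\ge2$ and $\Omega$ is an open convex subset of
$\R^d$. Balls are open unless otherwise stated, and for $B=B(z,r)$ we write
$\lambda B=B(z,\lambda r)$. A \emph{flat} is an affine subspace, and $\cH^k$
is the $k$-dimensional Hausdorff measure. Our reference for convex geometry
is \cite{Sch}.

\begin{defn}
A \emph{polyhedral hypersurface} $X$ in $\Omega$ is the trace on $\Omega$ of
a polyhedral complex of pure dimension $d-1$ that is locally finite in
$\Omega$, together with a weight $m(\sigma)>0$ for each maximal face
$\sigma$. Its \emph{mass} is the measure
$\|X\|=\sum_\sigma m(\sigma)\,\cH^{d-1}|_\sigma$. It is \emph{integral} if
the weights are integers, and \emph{balanced} if for every face $\tau$ of
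dimension $d-2$ meeting $\Omega$,
\begin{equation}\label{eq:bal}
\sum_{\sigma\supset\tau}m(\sigma)\,v_{\sigma,\tau}=0,
\end{equation}
where $v_{\sigma,\tau}$ is the unit vector orthogonal to $\tau$ that points
into the maximal face $\sigma$.
\end{defn}

The condition \eqref{eq:bal} says that $m$ is a Minkowski weight in the
Euclidean sense of \cite{BBS}. By the divergence theorem, it is equivalent
to the stationarity of the associated varifold.

\begin{defn}
Let $f\colon\Omega\to\R$ be the maximum of finitely many affine functions. A
\emph{cell} of $f$ is a set with nonempty interior of the form
$c=\{z\in\Omega\mid f(z)=\ell_c(z)\}$ with $\ell_c$ affine. We write
$p_c=\nabla\ell_c$. Two cells $c,c'$ are \emph{adjacent} if $c\cap c'$ has
dimension $d-1$. In this case $c\cap c'$ is a \emph{wall}, and
$|p_c-p_{c'}|$ is its \emph{jump}.
\end{defn}

The cells are convex, they cover $\Omega$, and any two of them meet in a
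common face. The next result is a form of the classical Maxwell--Cremona
correspondence, see for instance \cite{Ryb}. We include a proof because we
need the gradient bound.

\begin{prop}\label{prop:lift}
Let $X$ be a balanced polyhedral hypersurface in $B(0,2)$ of total mass at
most $A$. There is a function $f$ on $B(0,3/2)$, the maximum of finitely
many affine functions, such that:
\begin{enumerate}
\item the interiors of its cells are the components of
$B(0,3/2)\setminus X$;
\item each jump is a weight of $X$, and $\Delta f=\|X\|$;
\item $|p_c|\le C(d)A$ for every cell $c$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the matrix of measures
$H=\sum_\sigma m(\sigma)\,\nu\otimes\nu\,\cH^{d-1}|_\sigma$, where
$\nu=\nu(\sigma)$ is a unit normal to $\sigma$. The derivative
$\nu_b\partial_a-\nu_a\partial_b$ is tangent to $\sigma$. Hence for a test
function $\varphi$, writing $v=v_{\sigma,\tau}$,
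\[
(\partial_aH_{bk}-\partial_bH_{ak})(\varphi)
=\sum_\tau\Big(\int_\tau\varphi\,d\cH^{d-2}\Big)
\sum_{\sigma\supset\tau}m(\sigma)\,\nu_k\,(\nu_bv_a-\nu_av_b).
\]
In the inner sum we may take $\nu=Jv$, with $J$ a quarter turn of the plane
orthogonal to $\tau$. Then $\nu_bv_a-\nu_av_b$ is independent of $\sigma$,
and the sum vanishes by \eqref{eq:bal}. Since $H$ is symmetric and positive
semidefinite, it is the Hessian of a convex function $f$ on $B(0,2)$. This
function is locally affine outside $X$, and its gradient jumps by
$m(\sigma)\nu$ across $\sigma$. This gives (1) and (2).

Subtracting an affine function, we assume that $f\ge f(0)=0$. The mean of
$f$ on $\partial B(0,t)$ is a convex function of $t$ whose derivative is
$\|X\|(B(0,t))/\cH^{d-1}(\partial B(0,t))$ for almost all $t$. Letting
$t\to2$, we see that this derivative is always at most $C(d)A$, and so
$\int_{B(0,2)}f\le C(d)A$. By Jensen's inequality $f\le C(d)A$ on
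$B(0,7/4)$, and (3) follows by convexity.
\end{proof}

From now on we fix a real number $M\ge1$ and an integer $s\ge1$.

\begin{defn}
A function on $\Omega$ is \emph{admissible} if it is the maximum of finitely
many affine functions, $|p_c|\le M$ for each of its cells, and its jumps are
at least $1$ and take at most $s$ different values.
\end{defn}

The letter $C$ denotes positive constants that depend only on $d$, $M$ and
$s$, and may change from line to line. Further dependencies are indicated,
as in $C(\eta)$. Replacing $f$ by $x\mapsto r^{-1}f(z+rx)$ does not change
the gradients, and so we can always normalize a given ball to be the unit
ball.

\begin{lem}\label{lem:sep}
Let $c\ne c'$ be cells of an admissible function. If $B(z,w)\subset c$ and
$z'\in\inte(c')$, then
\[
|p_c-p_{c'}|\ge\frac{w}{\length(c\cap[z,z'])}.
\]
\end{lem}

\begin{proof}
Write $c\cap[z,z']=[z,x]$, so that $x\ne z'$, and let $u$ be the unit vector
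in the direction of $z'-z$. Some wall $c\cap c''$ contains $x$. The affine
function $\ell_{c''}-\ell_c$ vanishes at $x$, is nonpositive on $B(z,w)$,
and has gradient of norm at least $1$. So its value at $z$ is at most $-w$,
which gives $\langle p_{c''}-p_c,u\rangle\ge w/|x-z|$. Since $p_{c''}$ and
$p_{c'}$ are subgradients at $x$ and $z'$ respectively, we also have
$\langle p_{c'}-p_{c''},u\rangle\ge0$. The lemma follows by adding these
inequalities.
\end{proof}

Let $K\subset\R^d$ be a bounded convex set with nonempty interior. By John's
theorem, $K$ contains an open ellipsoid whose closure, dilated by $d$ about
its center, contains $K$. We call the center and the principal axes of this
ellipsoid the \emph{center} and the \emph{axes} of $K$, and we denote the
lengths of its semiaxes by
\[
w_1(K)\le\dots\le w_d(K).
\]
The projection of $K$ onto the span of its first $i$ axes has diameter at
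most $2d\,w_i(K)$. If $K\subset K'$, then $w_i(K)\le d\,w_i(K')$.

For $1\le j\le d$, let $\mu_j(K)$ be the mean $(d-j)$-dimensional volume of
the orthogonal projections of $K$ along $j$-dimensional subspaces. Thus
$\mu_d(K)=1$, and we set $\mu_j(\emptyset)=0$. Up to a constant factor,
$\mu_j$ is the intrinsic volume of degree $d-j$. Comparing $K$ with a box we
get
\begin{equation}\label{eq:mu}
C^{-1}\mu_j(K)\le w_{j+1}(K)\cdots w_d(K)\le C\mu_j(K).
\end{equation}
Moreover, $\mu_j(K)$ is the invariant measure of the set of $j$-flats
meeting $\inte(K)$. Hence $\mu_j(K)\le\sum_\alpha\mu_j(K_\alpha)$ whenever
countably many convex sets $K_\alpha$ cover $\inte(K)$.

\begin{defn}
For $1\le j\le d$, we denote by $(\mathrm I_j)$ the following statement:
there is a constant $C$ such that, for every admissible function on any
$\Omega$ and every ball $B$ of radius $r$ with $2B\subset\Omega$,
\[
\sum_c\mu_j(c\cap B)\le C\,r^{d-j}.
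\]
\end{defn}

\begin{lem}\label{lem:base}
The statement $(\mathrm I_1)$ holds.
\end{lem}

\begin{proof}
The measure $\Delta f$ is the area measure of the walls weighted by the
jumps. So the walls have area at most
$\Delta f(B)\le M\,\cH^{d-1}(\partial B)$ in $B$, and the surface areas of
the sets $c\cap B$ add up to at most $Cr^{d-1}$. By Cauchy's formula,
$\mu_1$ is proportional to the surface area.
\end{proof}

\section{Regular slices}\label{sec:slices}

Here we study how a random disc meets the cells. In Sections
\ref{sec:slices} to \ref{sec:large} we fix $1\le j\le d-1$, we \emph{assume
that $(\mathrm I_j)$ holds}, and $f$ denotes an admissible function on
$\Omega$. We regard $\R^j\subset\R^{j+1}\subset\R^d$ as coordinate
subspaces, and we denote by $D$ the closed unit ball of $\R^j$.

\begin{defn}
Let $B=B(z,r)$ be a ball with $6B\subset\Omega$. A \emph{slice at $B$} is a
disc
\[
W=z+r(y+UD)\subset 3B,
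\]
given together with its parameters $U\in O(d)$ and $y\in B(0,2)$.
Probabilities of slices refer to the Haar measure for $U$ and the uniform
measure for $y$. We denote by $\pi_W$ the orthogonal projection onto
$U\R^j$, and by $S_W$ the $(j+1)$-flat $z+ry+U\R^{j+1}$.

For a cell $c$ meeting $W$ we set
\[
w_i(c)=w_i(c\cap3B),\qquad a_W(c)=\frac{w_1(c)}{w_{j+1}(c)},\qquad
A_c=\cH^j(c\cap W).
\]
\end{defn}

When $B$ is the unit ball, the slice meets a set $K$ if and only if
$y\in K-UD$. If $K\subset B$, then $K-UD\subset B(0,2)$, and each of its
nonempty sections parallel to $U\R^j$ contains a unit disc. Together with
\eqref{eq:mu}, this shows for every ball $B$ and every convex set
$K\subset B$ with nonempty interior that
\begin{equation}\label{eq:hit}
\Prob(W\cap K\ne\emptyset)\ge C^{-1}\big(w_{j+1}(K)/r\big)^{d-j}.
\end{equation}

A slice is \emph{generic} if it is not parallel to any wall, and its affine
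span meets every face of codimension at least $2$ of a cell in dimension at
most $j-2$. For $j=1$ this means that it misses these faces. Almost every
slice is generic. For a generic slice $W$ and cells $c,c'$ we set
\[
\omega_{cc'}=\frac{\cH^{j-1}(c\cap c'\cap W)}{|\pi_W(p_c-p_{c'})|}
\]
if $c$ and $c'$ are adjacent, and $\omega_{cc'}=0$ otherwise. These numbers
form a symmetric nonnegative stress on the configuration of points $p_c$.
Its resultant at $p_c$ is the vector
\[
e_c=\sum_{c'}\omega_{cc'}(p_c-p_{c'})\in\R^d.
\]

\begin{defn}\label{def:regular}
Let $0<\eta<1$. A slice $W$ at $B$ is \emph{$\eta$-regular} if it is
generic, it meets at most $1/\eta$ cells, and each cell $c$ that it meets
satisfies the following conditions:
\begin{enumerate}
\item[(a)] $c$ contains a ball of radius $\eta\,w_1(c)$ centered at a point
of $W$;
\item[(b)] $c\cap W$ has width at most $w_1(c)/\eta$ in some direction
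parallel to $W$;
\item[(c)] $|e_c|\le A_c/(\eta\,w_{j+1}(c))$;
\item[(d)] $\diam(c\cap3B\cap S_W)\le w_{j+1}(c)/\eta$.
\end{enumerate}
\end{defn}

These conditions get weaker as $\eta$ decreases. Note that (a) implies that
$A_c>0$.

\begin{prop}\label{prop:regular}
The probability that a slice at $B$ is not $\eta$-regular tends to $0$ with
$\eta$, uniformly in $f$ and $B$.
\end{prop}

\begin{proof}
We assume that $B$ is the unit ball. Let $c$ be a cell meeting $3B$, put
$K=c\cap3B$ and $w_i=w_i(c)\le3$, and let $z_0$ and $u_1,\dots,u_d$ be the
center of $K$ and unit vectors along its axes. The set $K-UD$ lies in the
Minkowski sum of a box with sides $2d\,w_i$ and a $j$-dimensional cube of
side $2$. The volume of this zonotope is a sum of determinants, each
involving at least $d-j$ sides of the box. Hence
\begin{equation}\label{eq:upper}
\vol(K-UD)\le C\,w_{j+1}\cdots w_d\le C\mu_j(K)\qquad\text{for all }U.
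\end{equation}
By $(\mathrm I_j)$ applied to $3B$, the expected number of cells meeting $W$
is at most $C$. So $W$ meets more than $1/\eta$ cells with probability at
most $C\eta$.

Write $\eta=t^2/(3d)$, with $t$ small. We say that a slice meeting $c$ is
\emph{bad for $c$} if one of the following holds:
\begin{enumerate}
\item[(i)] for $i=j$ or $i=j+1$, the orthogonal projection from $U\R^i$ to
the span of $u_1,\dots,u_i$ has a singular value smaller than $t$;
\item[(ii)] $y\notin tz_0+(1-t)(K-UD)$.
\end{enumerate}
The Haar measure $\varepsilon(t)$ of the set of $U$ satisfying (i) does not
depend on $c$, and tends to $0$ with $t$. For each $U$, the condition (ii)
holds on a fraction at most $dt$ of $K-UD$. By \eqref{eq:upper} and
$(\mathrm I_j)$, the probability of being bad for some cell is at most
$C(\varepsilon(t)+t)$. It remains to check (a) to (d) for almost every slice
that meets $c$ and is not bad for it.

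Since (ii) fails, $y=tz_0+(1-t)(k-x)$ with $k\in K$ and $x\in UD$. The point
$y+(1-t)x=tz_0+(1-t)k$ lies in $W$, and the ball of radius $tw_1$ around it
lies in $K$. This proves (a).

Since (i) fails and a linear map has the same singular values as its
transpose, $|\pi_W(u_1)|\ge t$. So $c\cap W$ has width at most $2d\,w_1/t$
in the direction of $\pi_W(u_1)$, which proves (b). The failure of (i) for
$i=j+1$ gives $\diam(K\cap S_W)\le2d\,w_{j+1}/t$, which proves (d).

For (c), fix $U$ such that $U\R^j$ is not parallel to any wall, and put
$A(y)=\cH^j(K\cap(y+UD))$ for $y\in\R^d$. The distributional gradient of the
indicator function of $c$ in $\Omega$ is the sum of the measures
$\frac{p_c-p_{c'}}{|p_c-p_{c'}|}\cH^{d-1}|_{c\cap c'}$ over the cells $c'$
adjacent to $c$. Convolving with $\cH^j|_{UD}$ and applying the coarea
formula, we get
\[
\nabla A(y)=e_c\qquad\text{for almost all }y\in B(0,2).
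\]
Since (i) fails, each unit vector is the sum of a vector of $U\R^j$ of norm
at most $1/t$ and a vector in the span of $u_{j+1},\dots,u_d$ of norm at
most $2/t$. Hence $K-UD$ contains $B(z_0,tw_{j+1}/3)$ and, since (ii) fails,
it also contains $B(y,t^2w_{j+1}/3)$. By the Brunn--Minkowski inequality,
$A^{1/j}$ is concave and nonnegative on the latter ball. Its gradient at the
center is therefore bounded by its value there divided by the radius. Thus
$|\nabla A(y)|\le3jA(y)/(t^2w_{j+1})$, which proves (c).
\end{proof}

\section{Rigidity of slices}\label{sec:rigid}

We now show that the gradients along a regular slice cannot be moved much
without changing the jumps, and we apply this to families of slices. For
each regular slice we choose a cell $c_0$ for which $A_{c_0}$ is maximal,
and we call it the \emph{principal cell} of the slice.

We start with a Poincar\'e inequality. For a family of vectors
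$\delta_c\in\R^d$ indexed by the cells meeting $W$, we set
\[
\cE(\delta)=\sum_{\{c,c'\}}\omega_{cc'}\,|\delta_c-\delta_{c'}|^2.
\]

\begin{lem}\label{lem:poincare}
Let $W$ be an $\eta$-regular slice with principal cell $c_0$. Then
$a_W(c_0)\ge C(\eta)^{-1}$. Moreover, if $\delta_{c_0}=0$, then every cell
$c$ meeting $W$ satisfies
\begin{equation}\label{eq:poincare}
\frac{A_c}{w_1(c)}\,|\delta_c|^2\le C(\eta)\,\cE(\delta).
\end{equation}
\end{lem}

\begin{proof}
We assume that $W$ has radius $1$, and we work in its affine span. The
convex set $c_0\cap W$ fills a fraction at least $\eta$ of $W$. So it
contains a $j$-dimensional ball, with center $x_0$ and radius
$\rho=\rho(\eta)\in(0,1]$. The condition (b) gives $w_1(c_0)\ge2\eta\rho$,
and the first statement follows since $w_{j+1}(c_0)\le3$.

Let $n$ be a unit vector in the direction given by (b) for $c$. Choose
$x\in c\cap W$ and put
\[
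K=x+\tfrac{\rho}{4}\big((c\cap W)-x\big)\subset c\cap W.
\]
Choose the sign in $v=x_0\pm\frac\rho2n-x$ so that
$|\langle v,n\rangle|\ge\rho/2$. Then $|v|\le2$ and $K+v\subset c_0\cap W$.
By (b), the chords of $K$ parallel to $v$ have length at most
$4w_1(c)/(\eta\rho)$. Since $\cH^j(K)=(\rho/4)^jA_c$, the set of lines
parallel to $v$ that meet $K$ has $(j-1)$-dimensional measure at least
$C(\eta)^{-1}A_c/w_1(c)$.

As $W$ is generic, almost every such line joins $c$ to $c_0$ inside $W$
through a chain of at most $1/\eta$ successively adjacent cells. By the
Cauchy--Schwarz inequality, $\eta|\delta_c|^2$ is at most the sum of
$|\delta_b-\delta_{b'}|^2$ over the walls $b\cap b'$ that the line crosses
in $W$. The lines crossing a given wall in $W$ have measure at most
$\cH^{j-1}(b\cap b'\cap W)\le2M\omega_{bb'}$. Integrating over the lines
gives \eqref{eq:poincare}. For $j=1$ there is a single line, and the
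integration is with respect to the counting measure.
\end{proof}

The next proof uses the stress energy, a classical tool in the rigidity
theory of frameworks \cite{Con}. See \cite{Whi} for a related minimizing
property of stationary polyhedral varifolds. Our stress is not in
equilibrium, and the purpose of the condition (c) is to control the error.

\begin{lem}\label{lem:rigid}
Let $W$ be an $\eta$-regular slice, and $\cJ$ a nonempty set of cells
meeting $W$ that does not contain the principal cell. There is a cell
$c^*\in\cJ$ with the following property. If the vectors $q_c\in\R^d$,
indexed by the cells meeting $W$, satisfy
\[
q_c=p_c\ \text{ for }c\notin\cJ,\qquad
|q_c-q_{c'}|=|p_c-p_{c'}|\ \text{ whenever }\omega_{cc'}>0,
\]
then $|q_{c^*}-p_{c^*}|\le C(\eta)\,a_W(c^*)$.
\end{lem}

\begin{proof}
Choose $c^*\in\cJ$ maximizing the quantity
\[
E_c=\frac{A_c}{w_1(c)}\,a_W(c)^2=\frac{A_c\,w_1(c)}{w_{j+1}(c)^2}.
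\]
Put $\delta_c=q_c-p_c$. When $\omega_{cc'}>0$, the equality of lengths reads
\[
|\delta_c-\delta_{c'}|^2=-2\langle p_c-p_{c'},\delta_c-\delta_{c'}\rangle.
\]
Multiplying by $\omega_{cc'}$ and summing over the unordered pairs, we get
\[
\cE(\delta)=-2\sum_{c\in\cJ}\langle e_c,\delta_c\rangle.
\]
By the condition (c) and \eqref{eq:poincare},
\[
|e_c|\,|\delta_c|\le C(\eta)\,\frac{A_c}{w_{j+1}(c)}
\Big(\frac{w_1(c)\,\cE(\delta)}{A_c}\Big)^{1/2}
=C(\eta)\,\big(E_c\,\cE(\delta)\big)^{1/2}.
\]
Since $\cJ$ has at most $1/\eta$ elements, it follows that
$\cE(\delta)\le C(\eta)E_{c^*}$. Applying \eqref{eq:poincare} to $c^*$ gives
$|\delta_{c^*}|^2\le C(\eta)\,a_W(c^*)^2$.
\end{proof}

Recall the sunflower lemma of Erd\H os and Rado \cite{ER}: among more than
$n!\,(L-1)^n$ different sets with $n$ elements each, there are $L$ whose
pairwise intersections all coincide. The next result is the only place where
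we directly use that the jumps take at most $s$ values.

\begin{prop}\label{prop:family}
Let $\cW$ be a family of $\eta$-regular slices, possibly at different balls,
and let $\kappa>0$. Suppose that
\begin{equation}\label{eq:linked}
|p_c-p_{c'}|\ge\kappa\,\min\big(a_W(c),a_{W'}(c')\big)
\end{equation}
whenever $W,W'$ are different members of $\cW$, and $c\neq c'$ are cells
meeting $W$ and $W'$ respectively. Then at most $C(\eta,\kappa)$ cells meet
the union of the slices in $\cW$.
\end{prop}

\begin{proof}
For each $W\in\cW$, list the cells meeting it as $c_0(W),\dots,c_n(W)$,
starting with the principal one. The \emph{type} of $W$ consists of the
number $n$, the graph on $\{0,\dots,n\}$ formed by the pairs with positive
stress, and the jumps attached to the edges of this graph. There are at most
$C(\eta)$ types. So it is enough to bound the cardinality of a subfamily
whose members have the same type and pairwise different lists.

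We apply the sunflower lemma to the sets $\{(i,c_i(W))\mid0\le i\le n\}$.
This reduces us to bounding the cardinality $L\ge2$ of a finite subfamily of
a single type for which there is a nonempty set $J\subset\{0,\dots,n\}$ with
the following property: the cell $c_i(W)$ is independent of $W$ for
$i\notin J$, and the $L$ cells $c_i(W)$ are pairwise different for each
$i\in J$. Write $p_i(W)$ for the gradient on $c_i(W)$.

If $0\in J$, then by Lemma \ref{lem:poincare} and \eqref{eq:linked} the
points $p_0(W)$ are at mutual distance at least $\kappa/C(\eta)$. They have
norm at most $M$, and so $L\le C(\eta,\kappa)$.

Suppose that $0\notin J$. For each $W$ we apply Lemma \ref{lem:rigid} to
$\cJ=\{c_i(W)\mid i\in J\}$. For every other member $W'$ of the subfamily,
the vectors $q_{c_i(W)}=p_i(W')$ satisfy the hypotheses of that lemma. Hence
there is an index $i=i(W)\in J$ such that
\[
|p_i(W')-p_i(W)|\le C(\eta)\,a_W(c_i(W))\qquad\text{for all }W'.
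\]
Consider the slices with a given value $i$ of $i(W)$, and let $a$ be the
least of the numbers $a_W(c_i(W))$ among them. The corresponding points
$p_i(W)$ lie in a ball of radius $C(\eta)a$, and by \eqref{eq:linked} they
are at mutual distance at least $\kappa a$. So there are at most
$C(\eta,\kappa)$ of them. Summing over $i$ completes the proof.
\end{proof}

\section{Large cells}\label{sec:large}

The goal of this section is to deduce $(\mathrm I_{j+1})$. We apply
Proposition \ref{prop:family} twice, first to parallel slices at one ball
and then to slices at nested balls.

\begin{defn}
A slice at a ball $B$ of radius $r$ is \emph{$\theta$-good} if it is
$\theta$-regular and every cell $c$ that it meets satisfies
$w_{j+1}(c\cap3B)\ge\theta r$.
\end{defn}

\begin{lem}\label{lem:good}
The probability that a slice at $B$ is not $\theta$-good tends to $0$ with
$\theta$, uniformly in $f$ and $B$.
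\end{lem}

\begin{proof}
We assume that $B$ is the unit ball, and we take $0<\theta\le\eta$. Fix
$U\in O(d)$ and a $(j+1)$-flat $S$ parallel to $U\R^{j+1}$. Let $\cW$ be the
family of $\eta$-regular slices with parameters $U$ and $y\in S$.

Let $c\ne c'$ be cells meeting $W,W'\in\cW$ respectively. By (a), there are
points $z\in W$ and $z'\in W'$ with $B(z,\eta w_1(c))\subset c$ and
$z'\in\inte(c')$. The segment $[z,z']$ lies in $3B\cap S$. Hence Lemma
\ref{lem:sep} and the condition (d) give
$|p_c-p_{c'}|\ge\eta^2a_W(c)$. By Proposition \ref{prop:family}, the slices
in $\cW$ meet at most $C(\eta)$ cells in total.

If one of these cells has $w_{j+1}(c)<\theta$, then $c\cap3B\cap S$ has
diameter at most $\theta/\eta$ by (d). The parameters $y\in S\cap B(0,2)$
whose slice meets it then form a set of $(j+1)$-dimensional measure at most
$C\theta/\eta$. Integrating over $S$ and $U$, we find that a slice is
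$\eta$-regular and not $\theta$-good with probability at most
$C(\eta)\theta$. We conclude by Proposition \ref{prop:regular}, choosing
first $\eta$ and then $\theta$.
\end{proof}

\begin{lem}\label{lem:nested}
Let $\theta>0$, and let $B_1,\dots,B_L$ be balls of radii $r_1,\dots,r_L$
with $6B_i\subset\Omega$ and $3B_1\supset\dots\supset3B_L$. If there are
pairwise different cells $c_1,\dots,c_L$ such that $c_i$ meets $B_i$ and
$w_{j+1}(c_i\cap B_i)\ge\theta r_i$, then $L\le C(\theta)$.
\end{lem}

\begin{proof}
By \eqref{eq:hit} and Lemma \ref{lem:good}, there is $\eta=\eta(\theta)$
such that for each $i$ some $\eta$-good slice $W_i$ at $B_i$ meets $c_i$.
Let $i<l$, and let $c\ne c'$ be cells meeting $W_i$ and $W_l$ respectively.
Both slices lie in $3B_i$. By (a) and Lemma \ref{lem:sep},
\[
|p_c-p_{c'}|\ge\frac{\eta\,w_1(c\cap3B_i)}{6r_i}
\ge\frac{\eta^2}{6}\,a_{W_i}(c).
\]
So Proposition \ref{prop:family} applies to the family $W_1,\dots,W_L$.
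\end{proof}

By Lemma \ref{lem:good} and \eqref{eq:hit}, we can fix $\theta_0\in(0,1)$,
depending only on $d$, $M$ and $s$, with the following property. If $B$ has
radius $r$ and $6B\subset\Omega$, then every convex set $K\subset B$ with
nonempty interior and $w_{j+1}(K)\ge r/(4d)$ meets some $\theta_0$-good
slice at $B$.

\begin{defn}
A cell $c$ is \emph{large at $B$} if it meets $3B$ and
$w_{j+1}(c\cap3B)\ge\theta_0r$. For a set of cells $\cK$, a
\emph{$\cK$-flat} is a flat of dimension $d-j-1$ that is the intersection of
$j+1$ hyperplanes of the form $\{\ell_b=\ell_{b'}\}$ with $b,b'\in\cK$.
\end{defn}

There are at most $(\#\cK)^{2j+2}$ such flats. The next result shows that a
cell can fail to be large only near a flat determined by the large ones.

\begin{lem}\label{lem:flat}
Let $B=B(z,r)$ with $6B\subset\Omega$, and let $\cK$ be a set of cells
containing all those that are large at $B$. If $z$ is an interior point of a
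cell $c\notin\cK$, then $B$ meets a $\cK$-flat.
\end{lem}

\begin{proof}
The set $\cK$ is nonempty because $\theta_0$-good slices exist. Consider the
concave function $h=\ell_c-\max_{b\in\cK}\ell_b$ on $\R^d$ and the open
convex set $G=\{h>0\}$, which contains $z$. A $\theta_0$-good slice is
covered by cells of $\cK$, and $h=\ell_c-f\le0$ on these cells. So no such
slice meets $G$, and the choice of $\theta_0$ gives
$w_{j+1}(G\cap B)<r/(4d)$.

Let $S$ be the flat through $z$ spanned by the first $j+1$ axes of
$G\cap B$. Then $G\cap B\cap S$ has diameter less than $r/2$. Since
$G\cap S$ is convex and contains $z$, it is contained in $B$. Therefore
$h|_S$ attains its maximum on a nonempty compact polytope inside $B$.

Let $x$ be a vertex of this polytope, and consider the cells $b\in\cK$ for
which $\ell_b(x)$ is maximal. Suppose that their gradients had the same
scalar product with some nonzero vector $v$ parallel to $S$. Then $h$ would
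be affine near $x$ on the line $x+\R v$, and hence constant there, which is
impossible at a vertex. So the differences of these gradients span a space
of dimension at least $j+1$, and $x$ lies in a $\cK$-flat.
\end{proof}

\begin{lem}\label{lem:cover}
Let $B$ be a ball of radius $r$ with $6B\subset\Omega$, and $\cK$ a set of
at most $n$ cells. There are a set of cells $\cK^+\supset\cK$ with
$\#\cK^+\le n+C$, and an at most countable family of balls $B_\alpha$ of
radii $r_\alpha$ and of cells $c_\alpha\notin\cK^+$, such that:
\begin{enumerate}
\item $6B_\alpha\subset2B$;
\item $c_\alpha$ meets $B_\alpha$ and
$w_{j+1}(c_\alpha\cap B_\alpha)\ge\theta_0r_\alpha/(20d)$;
\item the balls $B_\alpha$ cover $B\cap\inte(c)$ for every cell
$c\notin\cK^+$;
\item $\sum_\alpha r_\alpha^{d-j-1}\le C(n)\,r^{d-j-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We obtain $\cK^+$ by adding to $\cK$ all the cells that are large at
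$B(z,r/100)$ for some $z\in B$. Each of them satisfies
$w_{j+1}(c\cap2B)\ge\theta_0r/(100d)$. By \eqref{eq:mu} and
$(\mathrm I_j)$, there are at most $C$ of them.

Let $z\in B$ be an interior point of a cell outside $\cK^+$. This cell is
large at all sufficiently small balls centered at $z$. So there is a largest
number $t(z)$ of the form $2^{-i}r/100$, with $i\ge0$ an integer, such that
some cell $c(z)\notin\cK^+$ is large at $B(z,t(z)/2)$. All the cells that
are large at $B(z,t(z))$ belong to $\cK^+$, by maximality if $i>0$ and by
the definition of $\cK^+$ if $i=0$. By Lemma \ref{lem:flat}, the ball
$B(z,t(z))$ meets a $\cK^+$-flat.

By Vitali's covering lemma, we can choose points $z_\alpha$ such that the
balls $B(z_\alpha,2t(z_\alpha))$ are disjoint and the balls
$B_\alpha=B(z_\alpha,10t(z_\alpha))$ satisfy (3). We set
$c_\alpha=c(z_\alpha)$. Then (1) holds because $r_\alpha\le r/10$, and (2)
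holds because $B_\alpha$ contains $B(z_\alpha,3t(z_\alpha)/2)$. Finally, the
disjoint balls $B(z_\alpha,2t(z_\alpha))$ lie in $2B$, and each of them cuts
from some $\cK^+$-flat a set of $\cH^{d-j-1}$-measure at least
$C^{-1}r_\alpha^{d-j-1}$. As there are at most $C(n)$ such flats, we
obtain (4).
\end{proof}

\begin{prop}\label{prop:step}
The statement $(\mathrm I_j)$ implies the statement $(\mathrm I_{j+1})$.
\end{prop}

\begin{proof}
Covering a ball by a bounded number of smaller ones, we see that it is
enough to prove the estimate for a ball $B_0$ with $6B_0\subset\Omega$. For
a ball $B$ of radius $r$ with $6B\subset\Omega$ and a set $\cK$ of at most
$n$ cells, put
\[
\Phi(B,\cK)=\sum_{c\notin\cK}\mu_{j+1}(c\cap B).
\]
With the notation of Lemma \ref{lem:cover}, we call the pairs
$(B_\alpha,\cK^+\cup\{c_\alpha\})$ the \emph{children} of $(B,\cK)$. The
cells of $\cK^+\setminus\cK$ contribute at most $Cr^{d-j-1}$ to
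$\Phi(B,\cK)$, and $\mu_{j+1}(c_\alpha\cap B_\alpha)\le Cr_\alpha^{d-j-1}$.
Hence (3) and (4) give
\begin{equation}\label{eq:rec}
\Phi(B,\cK)\le C(n)\,r^{d-j-1}
+\sum_\alpha\Phi(B_\alpha,\cK^+\cup\{c_\alpha\}).
\end{equation}

Consider the tree of descendants of $(B_0,\emptyset)$. Along any branch, the
tripled balls are nested by (1). The successive cells $c_\alpha$ are
pairwise different, because each of them belongs to all the later sets
$\cK$. By (2) and Lemma \ref{lem:nested}, the tree has depth at most $C$. It
follows that all the sets $\cK$ occurring in it have at most $C$ elements.
By \eqref{eq:rec}, (4) and descending induction on the depth,
$\Phi(B,\cK)\le Cr^{d-j-1}$ at every node of the tree. At the root, this is
the required estimate.
\end{proof}

\section{Finiteness properties}\label{sec:finite}

We can now prove the results announced in the introduction. The standing
assumptions of the last three sections are no longer in force.

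\begin{thm}\label{thm:functions}
There is a constant $N(d,M,s)$ such that, for every admissible function on
$\Omega$ and every ball $B$ with $2B\subset\Omega$, at most $N(d,M,s)$ cells
meet $B$.
\end{thm}

\begin{proof}
This is the statement $(\mathrm I_d)$, which follows from Lemma
\ref{lem:base} and Proposition \ref{prop:step}.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a balanced polyhedral hypersurface in $B(0,2)\subset\R^d$ of
total mass at most $A$.
\begin{enumerate}
\item If the weights of $X$ are at least $1$ and take at most $s$ values,
then the number of components of $B(0,1)\setminus X$ is bounded in terms of
$d$, $A$ and $s$.
\item If $X$ is integral, then this number is bounded in terms of $d$ and
$A$.
\end{enumerate}
In both cases, $X$ agrees in $B(0,1)$ with a weighted polyhedral complex
whose number of faces is bounded in terms of the same data.
\end{thm}

\begin{proof}
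Let $f$ be the function given by Proposition \ref{prop:lift}, and let
$M=M(d,A)\ge1$ be a bound for its gradients. In the case (1), $f$ is
admissible. In the case (2), its jumps are integers between $1$ and $2M$,
and so it is admissible with $s=\lfloor2M\rfloor$. We cover $B(0,1)$ by
$C(d)$ balls of radius $1/4$ centered in it, and apply Theorem
\ref{thm:functions} to each of them. This bounds the number $N$ of cells
meeting $B(0,1)$, which is the number of components of
$B(0,1)\setminus X$. The maximum of the corresponding $N$ affine functions
equals $f$ on $B(0,1)$. Its corner locus, weighted by the jumps, is a
polyhedral complex with at most $2^N$ faces.
\end{proof}

\begin{rem}
The statement is invariant under dilations. Hence an integral balanced
polyhedral hypersurface in the whole of $\R^d$ with
$\|X\|(B(0,r))\le Ar^{d-1}$ for all $r$ is given by a finite complex, whose
size is bounded in terms of $d$ and $A$. This applies in particular to
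cones, that is, to closed stationary polyhedral hypersurfaces of the round
sphere.
\end{rem}

\begin{thm}\label{thm:polytopes}
Let $P\subset\R^d$ be a convex polytope with at most $s$ different edge
lengths, whose diameter is at most $M$ times the length of its shortest
edge. Then $P$ has at most $N(d,M,s)$ vertices. In particular, the polytopes
in $\R^d$ with unit edges, or with integer edge lengths, and with diameter
at most $M$ have finitely many combinatorial types.
\end{thm}

\begin{proof}
We can assume that $0\in P$ and that the shortest edge has length $1$. The
cells of the support function $h_P(x)=\max_{p\in P}\langle p,x\rangle$ are
the normal cones of the vertices of $P$. Its gradients are these vertices,
and its jumps are the edge lengths. So $h_P$ is admissible on $\R^d$. All
its cells contain the origin, and Theorem \ref{thm:functions} applies.
\end{proof}

\begin{cor}\label{cor:limit}
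If a sequence of integral balanced polyhedral hypersurfaces in $\Omega$
converges in the sense of varifolds, then its limit is given near each point
by an integral balanced polyhedral hypersurface.
\end{cor}

\begin{proof}
The masses are locally uniformly bounded. By Allard's compactness theorem
\cite{All}, the limit is a stationary integral varifold, and so it is
determined by its mass measure. In a small ball, the $i$-th hypersurface has
mass $\Delta f_i$, where $f_i$ is the maximum of a bounded number of affine
functions with bounded gradients, by the proof of Theorem \ref{thm:main}. We
normalize $f_i$ to vanish at the center. After passing to a subsequence
these affine functions converge, and $f_i$ converges uniformly to the
maximum $f$ of finitely many affine functions. The mass of the limit is
$\Delta f$, which is the mass of the weighted corner locus of $f$.
\end{proof}

\begin{cor}\label{cor:discrete}
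The mean widths of the polytopes in $\R^d$ with integer edge lengths form a
closed discrete subset of $\R$. The same holds for the densities at the
vertex of the integral balanced polyhedral hypersurfaces of $\R^d$ that are
cones.
\end{cor}

\begin{proof}
A bound for the mean width gives a bound for the diameter. By Theorem
\ref{thm:polytopes}, it then leaves finitely many possibilities for the
graph of the polytope labeled by the edge lengths. The tuples of vertices
$(p_1,\dots,p_n)$ realizing a given labeled graph form a semialgebraic set.
Such a set has finitely many components, and any two points of a component
are joined by a continuous path that is smooth away from finitely many
points \cite{BCR}. So it is enough to show that the mean width is constant
along a smooth path.

The mean width is proportional to $\int h_P\,d\gamma$, with $\gamma$ the
standard Gaussian measure. Let $N_a$ be the normal cone of $p_a$. For each
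edge $\{a,b\}$, let $\gamma_{ab}$ be the integral of the Gaussian density
over $N_a\cap N_b$ with respect to $\cH^{d-1}$. By the divergence theorem,
\[
\frac{d}{dt}\int h_P\,d\gamma
=\sum_a\Big\langle\dot p_a,\int_{N_a}x\,d\gamma\Big\rangle
=\sum_{\{a,b\}}\gamma_{ab}\,\frac{d}{dt}|p_a-p_b|=0.
\]

If $X$ is a cone, then the function of Proposition \ref{prop:lift},
normalized by $f(0)=0$, is positively homogeneous. It is therefore the
support function of a polytope $P$ with integer edge lengths. The mass
$\|X\|(B(0,1))=\int_{\partial B(0,1)}h_P\,d\cH^{d-1}$ is proportional to the
mean width of $P$, which gives the second statement.
\end{proof}

We close with two examples showing that the hypotheses of Theorem
\ref{thm:main} are needed.

\begin{exmpl}\label{ex:gyenes}
There are convex polytopes in $\R^3$ with diameter at most $3$, edges of
length at least $1$ and arbitrarily many vertices, see \cite{Gye}. The
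corner loci of their support functions are balanced polyhedral hypersurfaces
with bounded mass in $B(0,2)$ and weights in $[1,3]$. So the dependence on
$s$ in Theorems \ref{thm:functions}, \ref{thm:main} and \ref{thm:polytopes}
cannot be removed.
\end{exmpl}

\begin{exmpl}\label{ex:smooth}
Let $u$ solve the minimal surface equation on the disc of radius $3$ of
$\R^2$, with boundary values $\varepsilon\cos(k\phi)$ in polar coordinates.
By uniqueness and the maximum principle, $u$ vanishes exactly on $k$ lines
through the origin. For $\varepsilon>0$ small enough, the union of the graph
of $u$ with the horizontal plane is a stationary integral varifold in
$B(0,2)\subset\R^3$ whose mass is bounded independently of $k$. It cuts
$B(0,1)$ into more than $2k$ regions. Hence Theorem \ref{thm:main} does not
extend to stationary hypersurfaces with curved faces.
\end{exmpl}

\end{document}
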